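\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gr}{m_{3/2}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Om}{\Omega}
\newcommand{\hc}{{\rm h.c.}}

\begin{document}

\title{\large\bf LIGHT QUASI GOLDSTONE FERMIONS\\
WITHOUT NO-SCALE SUPERGRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi Goldstone fermion (QGF) of a global symmetry broken at a scale
$f$ can be a sterile neutrino if its mass is far below $\gr$. Chun,
Joshipura and Smirnov obtained this from no-scale supergravity. We show
that it is enough to sequester the singlet fields from an arbitrary
$F$-term hidden sector. At first order in $\gr$ the QGF mass then equals
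either the auxiliary field of the compensator or zero, depending on the
vacuum. The zero survives all non-gravitational loops of the singlet
sector. In $R$-symmetric models the remaining mass is of order
$\gr^3/f^2$, and we find its tree-level coefficient in closed form. With
canonical kinetic terms, such a vacuum can be stabilized at tree level
only if the singlets have gauge interactions. We solve a renormalizable
model with one extra $U(1)$, in which a long-lived vacuum of this kind
exists for an open range of parameters and the saxion mass is of order
$\gr$. For a Peccei--Quinn scale of $5\cdot10^{11}$ GeV and
$\gr=10$--$70$ TeV, the QGF has a mass of $3\cdot10^{-3}$--$1$ eV and can
mix appreciably with the neutrinos.
\end{abstract}

\section{Introduction}

A fermion neutral under $SU(3)\times SU(2)\times U(1)$ can take part in
neutrino oscillations only if it is extremely light, and the gauge
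symmetry of the standard model gives no reason for this. A theory of such
a state should account for its smallness as well as its presence. Chun,
Joshipura and Smirnov \cite{cjs} proposed that it is the quasi Goldstone
fermion (QGF) $S$, the supersymmetric partner of the axion or the
majoron. They aimed at the mass and mixing
\be\label{target}
 m_S\simeq(2-3)\cdot10^{-3}\eV\;,\qquad
 \theta\simeq(2-6)\cdot10^{-2}\;.
\ee
Conversion into a sterile state is no longer a solution of the solar
neutrino problem \cite{sno}. However, similar parameters have been
discussed as the source of a subleading effect in the solar spectrum
\cite{dhs}, and masses near 1 eV have long been sought at short
baselines. We use these two ranges as targets and make no claim about the
evidence for them.

The main obstacle is the mass. Supergravity generically gives
$m_S\sim\gr$ \cite{gy,cl,ks}, and it has been argued that this is a lower
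bound unless there is fine-tuning or sequestering \cite{ceh}. Several
ways to lower the mass are known.
(a) Special soft terms give $m_S\sim\gr^2/f$, where $f$ is the decay
constant, but loops spoil this unless the singlet couplings are below
about $10^{-4}$ \cite{cl}.
(b) In anomaly mediation, values from $\gr$ down to two loop factors
times $\gr$ have been quoted \cite{amy}.
(c) Gauge mediation gives a light QGF together with a light gravitino
\cite{gmsb}.
(d) In no-scale supergravity the tree-level mass vanishes \cite{gy,cl}.
The last route is the one of ref.~\cite{cjs}, where $m_S$ arises at three
loops. It needs both a sequestered singlet sector and a special hidden
sector, and it leaves the saxion without a tree-level potential.

In this paper we remove the condition on the hidden sector. We find vacua
in which the saxion is stabilized with a mass of order $\gr$, while
\be\label{main}
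 m_S=\cO\!\left(\gr^3/f^2\right)
\ee
for unsuppressed singlet couplings, radiative corrections included. The
closest earlier result is the observation \cite{cnt,cdt} that a
stabilized, sequestered modulus without a superpotential has a fermion
which is massless at tree level. In ref.~\cite{cdt} this fermion was
expected to acquire a mass $\sim\gr/16\pi^2$ at one loop. Light modulini
are also discussed in refs.~\cite{bs,bg}. The tree-level zero is thus not
ours. What we add is its radiative stability for a Goldstone multiplet,
the formula (\ref{mass}) for the mass which remains, a no-go result for
ungauged models, and a solvable model which reaches the range
(\ref{target}).

\section{Quasi Goldstone Fermion in a Sequestered Sector}

We consider a theory with a global symmetry $U(1)_G$, which is not an
$R$-symmetry, and
\be\label{setup}
 W=W_0(Z)+W_S+W_{mixing}\;,\qquad
 e^{-K/3}\equiv\cF=\cF_0(Z,\bar Z)-\tfrac13\,\Om_S
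\ee
in Planck units. The fields $Z$ comprise the hidden sector and the
minimal supersymmetric standard model (MSSM). They break supersymmetry
through $F$-terms, with zero vacuum energy, and otherwise $W_0$ and
$\cF_0$ are arbitrary. In particular the MSSM may have any soft terms.
The functions $W_S$ and $\Om_S$ depend only on the singlets, so that the
singlets are sequestered in the sense of ref.~\cite{rs}. The small term
$W_{mixing}$ is postponed to subsection 3.3.

We assume that $W_S$ breaks $U(1)_G$ at a scale $f_G\ll M_P$ in the
supersymmetric limit. We also assume that it leaves only one light
multiplet, the Goldstone superfield $A$, which transforms as
$A\to A+i\alpha$. The other singlets have masses of at least $M\gg\gr$.
Below $M$ the symmetry forces $W_S$ to be a constant, which we absorb in
$W_0$, and
\be
 \Om_S=\Om(t)\;,\qquad t=A+\bar A\;,\qquad f^2\equiv\Om''>0\;.
\ee
Primes denote $d/dt$, and the canonical field is $S=fA$. Everything will
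be expressed through the function
\be\label{rho}
 \rho(t)=\Om'/\Om''\;.
\ee

\subsection{Two branches of vacua}

Let $G=K+\ln|W|^2$, $G^I=K^{I\bar J}G_{\bar J}$ and
$\bar G^{\bar I}=(G^I)^*$. In a Minkowski vacuum the mass matrix of the
chiral fermions, after the super-Higgs effect, is \cite{wb}
\be\label{sugra}
 \cM_{IJ}=\gr\left(G_{IJ}-K_{IJ\bar L}\bar G^{\bar L}
 +\tfrac13G_IG_J\right).
\ee
The stationarity conditions read $\cM_{IJ}G^J=0$, and the null vector
$G^J$ is the eaten goldstino. From $K=-3\ln\cF$ one has
\begin{align}
 K_{IJ}&=-3\cF_{IJ}/\cF+\tfrac13K_IK_J\;,\nonumber\\
 K_{IJ\bar L}\bar G^{\bar L}&=
 -\left(3\cF_{IJ\bar L}+\cF_{IJ}K_{\bar L}\right)\bar G^{\bar L}/\cF
 +\tfrac13\left(G_IK_J+K_IG_J\right).
\end{align}
Inserting these in eq.~(\ref{sugra}) and using $G_I-K_I=W_I/W$, we get
\be\label{sugra2}
 \frac{\cM_{IJ}}{\gr}=\frac{W_{IJ}}{W}-\frac{2W_IW_J}{3W^2}
 -\frac3\cF\left(\gamma\cF_{IJ}-\cF_{IJ\bar L}\bar G^{\bar L}\right),
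 \qquad \gamma\equiv1-\tfrac13K_{\bar L}\bar G^{\bar L}\;.
\ee
The quantity $m\equiv|\gamma|\gr$ is the magnitude of the auxiliary field
of the chiral compensator. It is of order $\gr$ for a generic hidden
sector, and it vanishes in no-scale models.

Since $W_A=0$ and $\cF$ is a sum, eq.~(\ref{sugra2}) gives
$\cM_{AZ}=0$ exactly. Next, we have both $G_A=K_A=\Om'/\cF$ and
\[
 G_A=K_{A\bar J}\bar G^{\bar J}
 =\Om''\bar G^{\bar A}/\cF+(1-\gamma)K_A\;.
\]
It follows that
\be\label{maa}
 \bar G^{\bar A}=\gamma\rho\;,\qquad
 \cM_{AA}=\frac{\gr}{\cF}\left(\gamma\Om''-\Om'''\bar G^{\bar A}\right)
 =\gamma\gr\,\frac{\Om''}{\cF}\,\rho'\;.
\ee
The stationarity condition for $A$ is $\cM_{AA}G^A=0$, that is,
\be\label{dich}
 m^2\rho\,\rho'=0\;.
\ee
The solution $m=0$ is the no-scale case. For $m\ne0$ there are two
possibilities.

\smallskip\noindent
(1) {\it Heavy branch}, $\rho=0$. Here $\Om'=0$, so that $\rho'=1$,
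$K_{A\bar Z}=0$ and $K_{A\bar A}=\Om''/\cF$. Hence $m_S=m$ exactly.

\smallskip\noindent
(2) {\it Light branch}, $\rho'=0$. Here $\cM_{AA}=0$, and the $A$
direction is a null vector of $\cM$. It is independent of the goldstino,
because some $G^Z$ is nonzero. Hence one physical fermion is exactly
massless. Up to a mixing of order $f_G/M_P$ it is the QGF.

\smallskip
Case (2) is the zero of refs.~\cite{cnt,cdt}, obtained here with no
restriction on $\cF_0$ or $W_0$. Since $\Om''>0$, the function $\Om'$
vanishes at most once. All stationary points but at most one therefore
have a massless QGF.

The minimal superpotential $\lambda(\sigma\sigma'-f_G^2)y$ used in
ref.~\cite{cjs} gives $\Om=2f_G^2\cosh t$ and $\rho=\tanh t$, and has
only the heavy branch. In that model the no-scale condition $\gamma=0$
must hold to an accuracy $m_S/\gr$.

\subsection{Radiative corrections}

Introduce the compensator $\phi=1+\theta^2m$, with $m$ made real by a
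phase rotation. The singlet Lagrangian is
\be\label{comp}
 {\cal L}_S=\int d^4\theta\,|\phi|^2\Om_S
 +\left(\int d^2\theta\,\phi^3W_S+\hc\right),
\ee
plus the kinetic terms of any gauge fields acting on the singlets.
For $\Om_S=\Om(t)$ it gives, in the limit $f_G\ll M_P$,
\be\label{rigid}
 F^A=-m\rho\;,\quad V=m^2(\Om'\rho-\Om)\;,\quad
 V'=m^2\Om'\rho'\;,\quad m_S=m|\rho'|\;.
\ee

Now integrate out the heavy singlets, keeping all loops without
gravitational propagators. Such loops cannot involve $Z$, so they
preserve the form (\ref{setup}), as is well known \cite{rs,pr}. The
result is a local supersymmetric action for $A$ and $\phi$. In its terms
without superspace derivatives, super-Weyl invariance fixes the powers of
$\phi$ to be those of eq.~(\ref{comp}). The symmetry $U(1)_G$ again makes
the $D$-term a function of $t$ and the $F$-term a constant. The
anomaly-mediated soft terms of the heavy fields are included here, since
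they come from the $\phi$-dependence of the wave functions.

Thus, at any loop order, these terms amount to a new function $\Om(t)$,
and eq.~(\ref{dich}) holds for every such function. A simple zero of
$\rho'$ is displaced by the loops, but it is not removed. The saxion
moves with it and the mass stays zero. No relation among the couplings is
needed.

Model 1 of ref.~\cite{amy} illustrates the cancellation. There
$\Om={\cal Z}(t)e^t+c_2e^{2t}/M_P^2$ with ${\cal Z}\simeq1$, and to
leading order $\rho'=-{\cal Z}''-2c_2e^t/M_P^2$. The first term is the
two-loop axino mass quoted in that paper. The second comes from the
operator which stabilizes the saxion, and at the minimum it cancels the
first.

Two sources of mass are left: operators with superspace derivatives, and
loops of $A$ itself. Each pair of spinor derivatives costs a factor
$m/M$. From now on we assume that the singlet sector has an $R$-symmetry
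which is unbroken in the supersymmetric vacuum and leaves $A$ invariant.
The rotation $\theta\to i\theta$ then forbids operators with just two
spinor derivatives. The first allowed operators have four, for example
\be
 \int d^4\theta\;C(t)\,(DA)^2(\bar D\bar A)^2\;.
\ee
Their dimensionless coefficients are of order $f^2/M^2$ at tree level and
$1/16\pi^2$ at one loop. They contribute $\cO(Cm^4)$ to the potential and
$\cO(Cm^3/f^2)$ to the mass. Loops of $A$, in dimensional reduction,
contain no mass other than $m$ and have vertices suppressed by $1/f$. Up
to logarithms they give the same result with $C\sim1/16\pi^2$.

According to eq.~(\ref{rigid}), an extra potential $\delta V(t)$ changes
the vacuum condition to $m^2\Om'\rho'=-\delta V'$. It therefore induces
\be\label{sens}
 |\delta m_S|=\frac{|\delta V'|}{m|\Om'|}\;.
\ee
For $\delta V\sim Cm^4$ and $\Om'\sim f^2$ this is again $Cm^3/f^2$.
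Altogether, to all orders in the singlet couplings,
\be\label{count}
 m_S=\cO\!\left(\frac{m^3}{M^2}\right)
 +\cO\!\left(\frac{m^3}{16\pi^2f^2}\right).
\ee
Since $M$ is a coupling constant times $f$, this is eq.~(\ref{main}). At
weak coupling the tree-level term dominates, and we now calculate it.

\subsection{The residual mass}

Take canonical fields $z^i$ $(i=1,\dots,N)$ of $R$-charge 0 and $y_a$
$(a=1,\dots,N-2)$ of $R$-charge 2, with
\be
 W_S=y_aP_a(z)\;.
\ee
Let them be charged under a gauge group $U(1)'$ with coupling $g$ and
generator $T$, and define
\be
 J_{ai}=\partial_iP_a\;,\qquad H_{ij}=y_a\partial_i\partial_jP_a\;,\qquad
 D=z^\dagger Tz+y^\dagger Ty\;.
\ee
The supersymmetric valley is $y=P=D=0$. We assume that on it the $N-1$
rows $J_a$ and $z^\dagger T$ are linearly independent, so that only $A$
is light. After $\phi$ is absorbed in the fields, eq.~(\ref{comp}) gives
\be\label{pot}
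 V=|P|^2+|J^Ty|^2+m\left[\,y\cdot(Jz-2P)+\hc\right]+\tfrac12g^2D^2\;.
\ee

Let us first locate the vacuum. Near the valley we use $t$, $P_a$ and
$z^\dagger Tz$ as coordinates, the two remaining phases being symmetry
directions. Put $y=m\hat y$, $P=m^2\hat P$ and $z^\dagger Tz=m^2\hat D$.
At order $m^2$ the potential is $|u|^2-m^2|z|^2$, where
\be
 u=mz+J^\dagger\bar y\;.
\ee
Minimizing over $y$ gives $u=mz_\parallel$, with $z_\parallel$ the
projection of $z$ on the kernel of $J$. Because $z$ is orthogonal to
$Tz$, the vector $z_\parallel$ points along $\partial z/\partial A$, and
$|z_\parallel|^2=\Om'^2/\Om''$. We recover the potential (\ref{rigid}).

Suppose that this potential has a point with $\rho'=0$ and $V''\neq0$.
After division by their leading powers of $m$, the exact stationarity
equations are analytic in $m^2$. At $m^2=0$ the equations for $\hat y$
and $t$ involve only these variables, and their Jacobian is invertible
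because $JJ^\dagger>0$ and $V''\ne0$. The other equations are linear in
$\hat P$ and $\hat D$, with invertible coefficients. By the implicit
function theorem there is an exact stationary point for small $m$, with
\be\label{orders}
 y=\cO(m)\;,\qquad P,\,D=\cO(m^2)\;,\qquad u=mz_\parallel+\cO(m^3)\;.
\ee
It is a local minimum, up to symmetry directions, if $V''>0$.

We turn to the fermions. With $\zeta_a\equiv\bar P_a-my_a$, the exact
conditions $\partial V/\partial z^i=0$ and $\partial V/\partial y_a=0$
are
\begin{align}
 H_{ij}u^j+\zeta_aJ_{ai}+g^2D\,(z^\dagger T)_i&=0\;,\label{st1}\\
 J_{ai}u^i+g^2D\,(y^\dagger T)_a&=2mP_a\;.\label{st2}
\end{align}
Gauge invariance of $W_S$ gives
$z^\dagger TJ^\dagger\bar y+y^\dagger T\bar P=0$, which can be written as
\be\label{st3}
 z^\dagger Tu+y^\dagger T\zeta=m\,(D-2y^\dagger Ty)\;.
\ee
In the basis formed by the partners of $z$, the partners of $y$ and the
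gaugino, the mass matrix is
\be
 \cM=\begin{pmatrix}
 H&J^T&\sqrt2g\,(z^\dagger T)^T\\
 J&0&\sqrt2g\,(y^\dagger T)^T\\
 \sqrt2g\,z^\dagger T&\sqrt2g\,y^\dagger T&0
 \end{pmatrix}.
\ee
Consider the vector $U=(u,\,\zeta,\,gD/\sqrt2)$, a deformation of the
usual goldstino vector. Eqs.~(\ref{st1})--(\ref{st3}) state that
\be\label{MU}
 \cM U=\left(0,\;2mP,\;\sqrt2\,g\,m\,(D-2y^\dagger Ty)\right).
\ee
By eq.~(\ref{orders}) this is $\cO(m^3)$, whereas
$|U|^2=m^2|z_\parallel|^2+\cO(m^4)$.

Expand $U$ in the orthonormal basis in which $\cM$ is diagonal, with
masses $m_n\ge0$. Then $U^T\cM U=\sum m_nU_n^2$ and
$|\cM U|^2=\sum m_n^2|U_n|^2$. All masses except $m_S$ are at least $M$.
The heavy states therefore contribute at most $|\cM U|^2/M$ to
$|U^T\cM U|$ and at most $|\cM U|^2/M^2$ to $|U|^2$. Both amounts are
$\cO(m^6)$, so that $m_S=|U^T\cM U|/|U|^2+\cO(m^4)$. Using
eq.~(\ref{MU}) we arrive at
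\be\label{mass}
 \boxed{\;m_S=\frac{\left|\,2\zeta_aP_a+g^2D\,(D-2y^\dagger Ty)\right|}
 {m\,|z_\parallel|^2}+\cO(m^4)\;}\;.
\ee
The numerator is $\cO(m^4)$, which proves the cubic law at tree level
without any use of the effective theory.

Only leading-order quantities are needed in eq.~(\ref{mass}). One finds
$y$ from $Ju=0$, and then $\zeta$ and $D$ from the linear system
(\ref{st1}). We have worked at $M_P\to\infty$. Terms of order
$mf_G^2/M_P^2$, which could compete with eq.~(\ref{mass}), are absent
because the zero of subsection 2.1 is exact in supergravity.

\section{A light QGF in a renormalizable model}

It remains to find a stable vacuum on the light branch. The saxion mass
is $m_{sax}^2=2V''/\Om''$. Differentiating
$\rho'=1-\rho\,(\ln\Om'')'$ at a zero of $\rho'$, we obtain
\be\label{sax}
 m_{sax}^2=2m^2\rho\rho''=-2m^2\rho^2\,(\ln\Om'')''\;.
\ee
Stability thus requires positive curvature of the K\"ahler metric along
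$A$. Curvature conditions of this type are familiar for the scalar
partner of the goldstino \cite{grs}.

Consider first canonical singlets without gauge interactions and with any
superpotential. The valley is the orbit $z^i=z^i_0e^{q_iA}$, where $q_i$
are the $U(1)_G$ charges. Hence
\be
 \Om''=\sum_iq_i^2|z_0^i|^2e^{q_it}\;.
\ee
Then $(\ln\Om'')''$ is the variance of the $q_i$, with weights
proportional to the terms of this sum, and it cannot be negative. By
eq.~(\ref{sax}), {\it no such model has a light-branch vacuum with a
positive tree-level saxion mass squared}. The variance vanishes only if
all contributing charges are equal. In that case the tree-level potential
is flat, and the saxion can be fixed by loops, as in ref.~\cite{pr}. We
now show that one gauged $U(1)'$ removes the obstruction.

\subsection{The vacuum}

Let us take
\be\label{model}
 W_S=\lambda_1y_1(\sigma\sigma'-f_G^2)+\lambda_2y_2(X^2-M_YY)
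 +\lambda_3y_3XX'\;,
\ee
with the charges
\be
\begin{array}{c|rrrrrrrr}
 &\sigma&\sigma'&X&Y&X'&y_1&y_2&y_3\\ \hline
 U(1)'&1&-1&1&2&-1&0&-2&0\\
 U(1)_G&0&0&1&2&0&0&-2&-1\\
 R&0&0&0&0&0&2&2&2
\end{array}
\ee
and a $Z_2$ under which $X'$ and $y_3$ are odd. Eq.~(\ref{model}) is the
most general renormalizable superpotential with these symmetries, and all
its parameters can be made real and positive. The field $X'$ cancels the
$U(1)'$ anomaly. It becomes heavy together with $y_3$, and both have zero
vacuum expectation value (VEV). The MSSM is neutral under $U(1)'$.

Up to symmetry transformations, the valley is
\be
 \sigma^2=f_G^2(c-s)\;,\quad \sigma'^2=f_G^2(c+s)\;,\quad
 X^2=M_Y^2x\;,\quad Y=M_Yx\;,
\ee
where $c=\sqrt{1+s^2}$. The condition $D=0$ is $2f_G^2s=X^2+2Y^2$. With
\be
 k^3\equiv 4f_G^2/M_Y^2\;,\qquad \kappa\equiv1+4x\;,
\ee
it takes the form $\kappa^2=1+4k^3s$.

The function $\Om$ is the extremum of
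$\sum_i|z_0^i|^2e^{q_it+T_i{\cal V}}$ over the vector superfield
${\cal V}$. Therefore
\be
 \Om'=\sum_iq_i|z^i|^2=2f_G^2s\;.
\ee
This is positive wherever $U(1)_G$ is broken, so there is no heavy
branch. The gauge invariant $X\sigma'$ has unit $U(1)_G$ charge, and thus
$t=\ln|X\sigma'|^2$ up to a constant. It follows that
\be\label{rhom}
 \rho=s\,\frac{dt}{ds}=\frac sc+\frac{\kappa+1}{2\kappa}\;,\qquad
 \frac{d\rho}{ds}=\frac1{c^3}-\frac{k^3}{\kappa^3}\;.
\ee
The light branch is $\kappa=kc$. This is a quadratic equation for $s$,
with the roots
\be\label{roots}
 s_\pm=2k\pm\sqrt{4k^2-1+k^{-2}}\;.
\ee
At either root $d^2\rho/ds^2=3(2k-s)/c^5$, and eq.~(\ref{sax}) gives
\be\label{saxm}
 m_{sax}^2=\frac{6s^2(2k-s)}{\rho\,c^5}\,m^2\;.
\ee
The root $s_-$ is positive for $k>1$. Hence {\it for every $M_Y<2f_G$ the
model has a local minimum on the light branch}, at $s=s_-$.

The root $s_+$ is the top of a barrier, beyond which the potential falls
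toward large fields. The vacuum is therefore metastable. Since the
potential is $m^2f_G^2$ times a function of $S/f_G$, the bounce action is
$(f_G/m)^2$ times a function of $k$ alone. The factor $(f_G/m)^2$ exceeds
$10^{13}$ in the examples below, and the decay is negligible.

\subsection{Mass of the QGF}

In the basis $(\sigma,\sigma',X,Y)$ the relevant rows of $J$ are
\be
 J_1=\lambda_1(\sigma',\sigma,0,0)\;,\qquad
 J_2=\lambda_2(0,0,2X,-M_Y)\;.
\ee
They are orthogonal, and $Ju=0$ is solved by
\be
 \lambda_1y_1=-\frac mc\;,\qquad \lambda_2y_2=-\frac{mx}\kappa\;,
\ee
\be
 u=m\left(-\frac sc\,\sigma,\;\frac sc\,\sigma',\;
 \frac{1+2x}\kappa X,\;\frac{1+2x}\kappa\,2Y\right).
\ee
The entries of $H$ which enter are $H_{\sigma\sigma'}=-m/c$ and
$H_{XX}=-2mx/\kappa$. Writing $\lambda_a\zeta_a=m^2\hat\zeta_a$ and
$g^2D=m^2d$, the four components of eq.~(\ref{st1}) become
\begin{align}
 \hat\zeta_1-s/c^2+(c-s)d&=0\;, &
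 \hat\zeta_1+s/c^2-(c+s)d&=0\;,\nonumber\\
 2\hat\zeta_2+d-2x(1+2x)/\kappa^2&=0\;, &
 \hat\zeta_2-2xd&=0\;.
\end{align}
The first line gives $d=s/c^3$ and $\hat\zeta_1=sd$. The second gives
$\hat\zeta_2=2xd$ and $d=(\kappa^2-1)/4\kappa^3=k^3s/\kappa^3$. The two
values of $d$ agree precisely when $\kappa=kc$, which checks
eq.~(\ref{rhom}).

Using $P_a=\zeta_a+my_a$ and $y^\dagger Ty=-2y_2^2$, the numerator of
eq.~(\ref{mass}) is made of
\begin{align}
 2\zeta_1P_1&=-2m^4d^2/\lambda_1^2\;,\qquad\quad
 g^2D^2=m^4d^2/g^2\;,\nonumber\\
 2\zeta_2P_2-2g^2D\,y^\dagger Ty&=
 \frac{m^4x^2}{\lambda_2^2}
 \left(8d^2-\frac{4d(\kappa-1)}{\kappa^2}\right)
 =-\frac{m^4d^2}{\lambda_2^2}\,\frac{(\kappa-1)^3}{2(\kappa+1)}\;.
\end{align}
Since $|z_\parallel|^2=\Om'\rho=2f_G^2s\rho$, we obtain
\be\label{result}
 m_S=\frac{m^3}{f_G^2}\;\frac{s}{2\rho c^6}
 \left|\,\frac1{g^2}-\frac2{\lambda_1^2}
 -\frac{(\kappa-1)^3}{2(\kappa+1)\lambda_2^2}\right|\;,\qquad s=s_-\;.
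\ee

As an example take $M_Y=f_G/\sqrt2$, that is, $k=2$. Then
$s=4-\sqrt{61}/2\simeq0.0949$, $\kappa\simeq2.009$ and
$\rho\simeq0.843$. For $g=\lambda_a=0.3$ one finds
\be\label{numbers}
 f\simeq0.47f_G\;,\qquad m_{sax}\simeq0.49\,m\;,\qquad
 m_S\simeq0.71\,\frac{m^3}{f_G^2}\;,
\ee
or
\be\label{numbers2}
 m_S\simeq2.8\cdot10^{-3}\eV\left(\frac{m}{10\TeV}\right)^3
 \left(\frac{5\cdot10^{11}\GeV}{f_G}\right)^2.
\ee
Thus $m=10$ TeV gives the mass in eq.~(\ref{target}), and $m=70$ TeV
gives $m_S\simeq1$ eV. The saxion masses are 5 TeV and 35 TeV
respectively.

\subsection{Neutrino-QGF mixing}

We identify $U(1)_G$ with the Peccei--Quinn symmetry by giving $H_1$ the
charge $-1$, and the right-handed down quark and charged lepton
superfields the charge $+1$. The remaining MSSM fields are neutral. As in
ref.~\cite{cjs}, we use a non-renormalizable $\mu$-term \cite{kn} and a
small bilinear violation of $R$-parity:
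\be\label{wmix}
 W_{mixing}=\frac{\delta}{M_P}X\sigma'H_1H_2+\epsilon_iL_iH_2
 =\mu\,e^{S/f}H_1H_2+\epsilon_iL_iH_2\;.
\ee
In the above example $\mu\simeq38\,\delta$ TeV. Since $LH_2$ is neutral
under $U(1)_G$, an ordinary seesaw can supply an arbitrary active mass
matrix $m^0_{ij}$ without coupling to $S$. The $R$-symmetry extends to
these fields with $R(H_1H_2)=2$, $R(LH_2)=1$ and unit charge for the
right-handed neutrinos. It is broken only by supersymmetry breaking and
by the $\epsilon_i$.

To first order in $\epsilon_i/\mu$, the bilinears $L_iH_2$ are removed by
$H_1\to H_1-\epsilon_iL_i/\mu$ and $L_i\to L_i+\epsilon_iH_1/\mu$. This
leaves the coupling $-\epsilon_iSL_iH_2/f$, and so the mixing mass of
ref.~\cite{cjs},
\be\label{mix}
 m_{iS}=-\epsilon_iv_2/f\;,\qquad v_2=\langle H_2\rangle\;.
\ee
The mixing with an active state much lighter than $S$ is
$\theta=\epsilon v_2/(fm_S)$. For $f_G=5\cdot10^{11}$ GeV, $m=10$ TeV and
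$v_2\simeq v=174$ GeV, the angles (\ref{target}) are obtained with
\be
 \epsilon\simeq(0.08-0.23)\MeV\;.
\ee
For $m_S\simeq1$ eV, the angle $\theta=0.02$ needs $\epsilon\simeq27$
MeV.

The $\epsilon_i$ also induce sneutrino VEVs $\xi_i$ in the rotated basis.
These generate the active masses
$m^R_{ij}\simeq-M_Z^2\xi_i\xi_j/(v^2M_{1/2})$, where $M_{1/2}$ is the
effective electroweak gaugino mass \cite{rpv}. Write
$\xi=r\epsilon v_2/m$, with $r\sim1$ for scalar soft terms of order $m$.
Compared with the shift $\theta^2m_S$ which the mixing itself produces,
\be
 \frac{|m^R|}{\theta^2m_S}=r^2\,\frac{M_Z^2}{v^2}\,\frac{m}{M_{1/2}}\,
 \frac{m_Sf^2}{m^3}\simeq0.04\,r^2\frac{m}{M_{1/2}}\;.
\ee
The scale $f$ drops out because of the cubic law. This ratio is at most a
few for $m/M_{1/2}\lesssim100$, and the active spectrum is then hardly
disturbed in either example.

Finally, eq.~(\ref{wmix}) couples $S$ to fields which are not
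sequestered, and we must estimate the effect on $m_S$. Every such
coupling carries a factor $\mu/f$. The Higgs VEVs give
$\delta m_S\sim mv^2/f^2$, which is small for $m\gg v$. The Higgs loop
gives $\delta V\sim|\mu|^2e^t\tilde m^2\ell/8\pi^2$, where $\tilde m$ is
the scale of the Higgs soft masses and $\ell\sim\ln(f_G^2/m^2)\simeq35$.
From eq.~(\ref{sens}),
\be
 \delta m_S\sim\frac{\ell}{8\pi^2}\,\frac{|\mu|^2\tilde m^2}{m\,\Om'}
 \simeq2\,\frac{|\mu|^2\tilde m^2}{m^4}\,\frac{m^3}{f_G^2}\;.
\ee
This again obeys the cubic law. For $\mu\simeq0.1\,m$ and
$\tilde m\simeq m$ it changes eq.~(\ref{numbers}) by a few percent. For
$\mu\sim m$ it changes the coefficient by a factor of a few.

\section{Conclusions}

A QGF can be as light as a neutrino without no-scale supergravity. If the
singlet sector is sequestered, the QGF mass at first order in $\gr$ is
either the auxiliary field of the compensator or zero, whatever the
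$F$-term hidden sector. On the second branch the saxion relaxes to the
point where the mass vanishes. The Goldstone symmetry excludes a
superpotential for $A$, and so the cancellation persists when loops of
the singlet sector are included.

With an $R$-symmetry the remaining mass is of order $\gr^3/f^2$. Its
tree-level value is given by eq.~(\ref{mass}), and the order of the loop
corrections follows from the power counting of subsection 2.2. Canonical
ungauged models cannot stabilize this branch at tree level, but the model
(\ref{model}) does so for all $M_Y<2f_G$. Singlet couplings of order 0.3,
a Peccei--Quinn scale of $5\cdot10^{11}$ GeV and supersymmetry breaking
at $10$--$70$ TeV then give sterile masses from a few meV to 1 eV,
together with a multi-TeV saxion.

Let us end with the limitations. Sequestering is an assumption here, as
it is in the no-scale scenario. By eq.~(\ref{sens}), a contact term
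$\eta\,|Z|^2\Om/M_P^2$ gives $\delta m_S\sim\eta\gr$. Our two examples
therefore need $\eta\lesssim3\cdot10^{-16}$ and
$\eta\lesssim10^{-14}$. If the sectors are separated by a distance
$1/\Lambda$ in an extra dimension, gravitational loops give
$\eta\sim\Lambda^2/(16\pi^2M_P^2)$ \cite{rss}. This requires
$\Lambda\lesssim5\cdot10^{11}$ GeV and $\Lambda\lesssim3\cdot10^{12}$ GeV
respectively. We have not constructed such a geometry. Nor have we
studied how the early universe reaches the metastable vacuum, or the
cosmological production of $S$, which would constrain the mixing in the
eV case.

\end{document}
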